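\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ucap}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Smale's Problems for Self-Similar and\\ Continuum-Wise Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Anosov diffeomorphism of an $n$-manifold with a self-similar metric of capacity less than $n+2$ is conjugate to an automorphism of a flat manifold, and the bound is sharp. If stable and unstable continua may meet in more than one point, then the conjectured classification and transitivity of Anosov systems both fail. We construct a bi-Lipschitz, volume preserving, cw-hyperbolic homeomorphism of $S^3\times S^3$ that is uniformly hyperbolic almost everywhere, and a non-transitive, $2$-expansive, cw-hyperbolic homeomorphism of a Peano continuum.
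\end{abstract}

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space $(M,d)$. We write $W^s_\epsilon(x)$ for the set of points $y$ with $d(f^kx,f^ky)\leq\epsilon$ for all $k\geq0$, and $C^s_\epsilon(x)$ for its connected component containing $x$. The sets $W^u_\epsilon(x)$ and $C^u_\epsilon(x)$ are the corresponding ones for $f^{-1}$. The map is \emph{$N$-expansive} if, for some $c>0$, each set $W^s_c(x)\cap W^u_c(x)$ has at most $N$ points. For $N=1$ it is \emph{expansive}.

Two problems going back to Smale \cite{Sm} ask whether every Anosov diffeomorphism of a closed connected manifold is transitive, and whether it is conjugate to an infra-nilmanifold automorphism. The answers are affirmative in codimension one \cite{Fr,New} and under pinching conditions \cite{Br,BM,Ne}. It is unknown whether $S^3\times S^3$ admits an Anosov diffeomorphism; see \cite{GRH} for other products of spheres. We do not solve these problems. We prove one sharp sufficient condition, and we show that both answers are negative for continuum-wise hyperbolic homeomorphisms.

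Refining a construction of Fathi \cite{Fa}, Artigue \cite{Ar} showed that every expansive homeomorphism has a \emph{self-similar} metric. This is a compatible metric $d$, with constants $\xi>0$ and $\lambda>1$, such that
\[
\max\{d(fx,fy),d(f^{-1}x,f^{-1}y)\}=\lambda\, d(x,y)\qquad\text{if }d(x,y)\leq\xi .
\]
He computed its capacity (box dimension) as
\begin{equation}\label{eqCap}
\ucap(M,d)=2h(f)/\log\lambda,
\end{equation}
where $h$ is the usual topological entropy. He then gave two criteria for transitivity. The first applies to expansive axiom A diffeomorphisms and asks that the capacity of the non-wandering set be equal to $\dim M$. The second applies to expansive homeomorphisms with canonical coordinates on Peano continua and asks that holonomies be isometries.

In \S\ref{secGap} we find how far the first criterion can be relaxed for Anosov diffeomorphisms while still forcing a flat model. Theorem \ref{thmGap} states that if
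\[
\ucap(M,d)<\dim M+2
\]
then $f$ is conjugate to a hyperbolic automorphism of a flat manifold. A nilmanifold of Smale and Borel shows that $2$ cannot be increased. The proof combines a length-volume inequality with Nekrashevych's form \cite{Ne} of the Brin--Manning theorem.

The other two sections concern the following notion of Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV}, which builds on Kato's work \cite{Ka}.

\begin{df}
We say that $f$ is \emph{cw-expansive} if, for some $c>0$, each set $W^s_c(x)\cap W^u_c(x)$ is totally disconnected. It has \emph{cw-local product structure} if for every $\epsilon>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $C^s_\epsilon(x)\cap C^u_\epsilon(y)\neq\emptyset$. With both properties $f$ is called \emph{cw-hyperbolic}.
\end{df}

By \cite{ACCV}, these maps have the shadowing property and a spectral decomposition. On a Peano continuum, the expansive ones are exactly the expansive homeomorphisms with shadowing, for which transitivity is also an open problem. The examples in \cite{ACCV} are quotients of Anosov maps of the torus, and products of such maps. For surfaces see also \cite{ACOS}.

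In \S\ref{secSph}, Theorem \ref{thmSph}, we construct cw-hyperbolic homeomorphisms of $S^3\times S^3$ and $S^7\times S^7$. They are bi-Lipschitz, volume preserving and mixing, with dense periodic points and Lipschitz shadowing. Their derivatives, where defined, preserve a fixed pair of cone fields with uniform expansion. Hence these properties together cannot be what excludes Anosov diffeomorphisms from $S^3\times S^3$.

In \S\ref{secNT}, Theorem \ref{thmNT}, we construct a $2$-expansive cw-hyperbolic homeomorphism of a Peano continuum that is not transitive. Non-transitive $2$-expansive maps were known without shadowing \cite{APV}, and with shadowing on spaces having isolated points \cite{CC}. Our example has shadowing on a connected and locally connected space. Replacing $2$ by $1$ in its statement would answer the open problem just mentioned.

\section{Capacity and transitivity}\label{secGap}

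In this section $f$ is an Anosov diffeomorphism of a closed connected $n$-manifold $M$, with unstable and stable dimensions $u$ and $s$. We fix a self-similar metric $d$ with constants $\lambda$ and $\xi$, taking $\xi$ small, and we put
\[
H=h(f)/\log\lambda=\tfrac12\ucap(M,d).
\]
By \cite{Ar}, local stable and unstable sets have capacity at most $H$. As capacity bounds topological dimension, $H\geq u$ and $H\geq s$.

\subsection{Chains in unstable leaves}

It is shown in \cite{Ar} that $d(f^{-k}x,f^{-k}y)=\lambda^{-k}d(x,y)$ for $y\in W^u_\xi(x)$ and $k\geq0$. Therefore
\[
D(x,y)=\lim_{k\to+\infty}\lambda^kd(f^{-k}x,f^{-k}y)
\]
is a metric on each unstable leaf, and $D(fx,fy)=\lambda D(x,y)$. For $r\leq\xi$ the closed $D$-ball of radius $r$ around $x$ is $W^u_r(x)$, and $D(x,y)=d(x,y)$ for $y$ in this ball.

For $x,y$ in the same leaf and $k\in\Z$, let $N_k(x,y)$ be the least number of steps, each of $D$-length at most $\xi\lambda^{-k}$, needed to go from $x$ to $y$ in the leaf. Then
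\begin{equation}\label{eqN}
N_k(x,y)=N_{k-j}(f^jx,f^jy),\qquad N_k(x,y)\geq\lambda^kD(x,y)/\xi .
\end{equation}
Consider the pairs with $D(x,y)$ in a fixed compact subinterval of $(0,\infty)$. The \emph{lower critical exponent} $b_0$ is the supremum of the numbers $b$ such that $N_k\geq C^{-1}e^{bk}$ for some $C$, all these pairs and all $k\geq0$. The \emph{upper critical exponent} $b_1$ is the infimum of the numbers $b$ such that $N_k\leq Ce^{bk}$ in the same sense. Let $a_0,a_1$ be the exponents of $f^{-1}$.

These are the exponents of \cite{Ne}. That paper counts plaques of a finite cover by rectangles, which only amounts to a bounded shift of $k$. We use the following case of its pinching theorem.

\begin{thm}[Nekrashevych \cite{Ne}]\label{thmNe}
If $a_0/a_1+b_0/b_1>1$ then $f$ is topologically conjugate to a hyperbolic infra-nilmanifold automorphism.
\end{thm}

The next lemma is a discrete form of the Besicovitch--Derrick inequality. Kinneberg \cite{Ki} has a sharp version; we prove the one that we need. A \emph{chain} in a cover is a finite sequence of members in which consecutive ones intersect.

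\begin{lem}\label{lemBes}
Let $\U$ be a finite open cover of $[0,1]^u$. Let $m_i$ be the least number of members in a chain joining the faces $\{t_i=0\}$ and $\{t_i=1\}$. Then $\prod_{i=1}^u(m_i-1)\leq2^u\card\U$.
\end{lem}

\begin{proof}
For $U\in\U$ take the least number of members in a chain from $\{t_i=0\}$ ending with $U$, and let $\alpha_i(U)$ be the minimum of this number and $m_i$. With a subordinate partition of unity $(\varphi_U)$ define $\Phi\colon[0,1]^u\to\R^u$ by $\Phi_i=\sum_U\alpha_i(U)\varphi_U$.

We have $\Phi_i=1$ on $\{t_i=0\}$ and $\Phi_i=m_i$ on $\{t_i=1\}$. By the Poincar\'e--Miranda theorem the image of $\Phi$ contains $\prod_i[1,m_i]$. On each $U$ we have $|\Phi_i-\alpha_i(U)|\leq1$, so the image is covered by $\card\U$ cubes of side $2$. Now compare volumes.
\end{proof}

\begin{prop}\label{propExp}
We have $b_0\geq\log\lambda$ and $b_1\leq(H-u+1)\log\lambda$. Likewise, $a_0\geq\log\lambda$ and $a_1\leq(H-s+1)\log\lambda$.
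\end{prop}

\begin{proof}
The bound for $b_0$ follows from (\ref{eqN}). For $b_1$, fix $\beta>H-u+1\geq1$ and an integer $j$ with $\lambda^{\beta j}\geq4$. The constants below do not depend on $x$, $y$ or $k$.

The metric $d$ and the Riemannian distance are uniformly equivalent. So the stable manifold theorem gives a Euclidean ball $B\subset\R^u$ centered at $0$, a number $0<r\leq\xi/2$ and embeddings $\psi_x\colon B\to W^u_{\xi/2}(x)$ with the following properties: $\psi_x(0)=x$, the set $\psi_x(\frac12B)$ contains $W^u_r(x)$, and the families $\psi_x$, $\psi_x^{-1}$ are uniformly equicontinuous. Define
\[
P_k=\sup\{N_k(x,y):D(x,y)\leq r\}.
\]
Then $P_k=1$ for $k\leq0$. We claim that for $k\geq1$
\begin{equation}\label{eqRec}
P_k\leq C\lambda^{\beta k}+2P_{k-j}.
\end{equation}

If $D(x,y)\leq r\lambda^{-j}$ then $N_k(x,y)\leq P_{k-j}$ by (\ref{eqN}). Suppose that $r\lambda^{-j}<D(x,y)\leq r$ and write $y=\psi_x(v)$. Take a rectangular box in $B$ whose axis is the segment $[0,v]$ and whose other sides have a small fixed length. Its image is a topological cube $Q\subset W^u_{\xi/2}(x)$. Its two end faces are within $r\lambda^{-j}$ of $x$ and $y$, respectively, and any two opposite faces are at distance at least a constant $c>0$.

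Since $\beta+u-1>H$, we can cover $M$ by at most $C\lambda^{(\beta+u-1)k}$ open sets whose iterates by $f^0,\dots,f^k$ have diameter less than $\xi$. If $z,z'\in Q$ lie in one of these sets then $f^kz'\in W^u_\xi(f^kz)$, that is, $D(z,z')\leq\xi\lambda^{-k}$. Thus the induced cover of $Q$ satisfies $m_i\geq c\lambda^k/\xi$ for every $i$.

For large $k$, Lemma \ref{lemBes} then shows that the end faces are joined by a chain with at most $C\lambda^{\beta k}$ members. For the remaining $k$ this holds after increasing $C$. Joining the ends of the chain to $x$ and $y$ takes at most $2P_{k-j}$ further steps. This proves (\ref{eqRec}).

As $2\lambda^{-\beta j}\leq\frac12$, induction gives $P_k\leq C'\lambda^{\beta k}$. Hence $b_1\leq\beta\log\lambda$. The stable exponents are treated with $f^{-1}$.
\end{proof}

\subsection{The gap}

\begin{thm}\label{thmGap}
If $\ucap(M,d)<n+2$ then $f$ is topologically conjugate to a hyperbolic automorphism of a closed flat manifold. In particular, $f$ is transitive.
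\end{thm}

\begin{proof}
The non-negative numbers $e_u=H-u$ and $e_s=H-s$ have sum $\ucap(M,d)-n<2$. Hence $e_ue_s<1$, and Proposition \ref{propExp} gives
\[
\frac{a_0}{a_1}+\frac{b_0}{b_1}\geq\frac1{1+e_s}+\frac1{1+e_u}=\frac{2+e_u+e_s}{1+e_u+e_s+e_ue_s}>1 .
\]
By Theorem \ref{thmNe} we may assume that $f$ is induced by a hyperbolic automorphism of a simply connected nilpotent Lie group. Let $\mathfrak l$ be the Lie algebra and $A$ the induced automorphism of $\mathfrak l$. We must show that $\mathfrak l$ is abelian.

Call \emph{weights} the logarithms $\chi_1,\dots,\chi_n$ of the moduli of the eigenvalues of $A$, and put $\chi=\min|\chi_i|$. The weights add up to zero and $h(f)$ is the sum of the positive ones. So $2h(f)=\sum|\chi_i|$.

Replacing $f$ by $f^{-1}$ if necessary, suppose that $\chi$ is a weight. Take a small non-zero $v\in\mathfrak l$ in the corresponding invariant subspace. The curve $\exp(tv)$, $0\leq t\leq1$, projects to an unstable arc whose $k$-th iterate has length $O(e^{(\chi+\epsilon)k})$ for every $\epsilon>0$. Cutting this iterate into short arcs gives $b_0\leq\chi$. Thus $\log\lambda\leq\chi$, and (\ref{eqCap}) implies
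\begin{equation}\label{eqW}
\sum_{i=1}^n|\chi_i|/\chi\leq\ucap(M,d)<n+2 .
\end{equation}

Suppose that $[\mathfrak l,\mathfrak l]\neq0$. This subspace is rational, so the restriction of $A$ to it has determinant $\pm1$. Being hyperbolic, the restriction has a weight $\omega>0$, which is a sum $\chi_i+\chi_j$. If both terms are positive then $\omega\geq2\chi$. If $\chi_j<0$ then $\chi_i=\omega+|\chi_j|\geq2\chi$. In both cases some weight is at least $2\chi$. By symmetry some weight is at most $-2\chi$. This contradicts (\ref{eqW}).
\end{proof}

\begin{ex}[The bound is sharp]
We use a variant of the example of Smale and Borel \cite{Sm}. Let $G$ be the real Heisenberg group. The Heisenberg group over $\Z[\sqrt2]$ is a lattice $\Gamma$ in $G\times G$, through the two real embeddings of $\Z[\sqrt2]$. For $\lambda=3+2\sqrt2$, the automorphism $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ of $\Gamma$ induces an Anosov diffeomorphism of $\Gamma\backslash(G\times G)$.

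It multiplies the Carnot--Carath\'eodory distance by $\lambda$ on one factor and by $\lambda^{-1}$ on the other. The maximum of these two distances therefore induces a self-similar metric. The entropy is $4\log\lambda$, so the capacity is $8=6+2$. The manifold is not flat because $\Gamma$ is not virtually abelian. Taking products with multiplication by $\lambda$ on $\R^2/\Z[\sqrt2]$ gives capacity $n+2$ in every even dimension $n\geq6$.
\end{ex}

\section{Products of spheres}\label{secSph}

Let $S=S^n$, with $n=3$ or $7$, be the sphere of unit quaternions or unit octonions, and let $\rho$ be its round distance. Left and right multiplications are isometries, so
\begin{equation}\label{eqMult}
\rho(ab,a'b')\leq\rho(a,a')+\rho(b,b').
\end{equation}
The identities $(ab^{-1})b=a$ and $a(a^{-1}b)=b$ replace associativity in what follows. On $M=S\times S$ we take the maximum distance $d$ and the maximum norm on tangent vectors.

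\subsection{An expanding branched covering}

The map in the next lemma is of Latt\`es type, in the sense of Mayer \cite{Ma}.

\begin{lem}\label{lemPhi}
There are a Lipschitz map $\phi\colon S\to S$ and $\eta>0$ such that:
\begin{enumerate}
\item[(a)] for all $x,q\in S$ there is $x'$ with $\phi(x')=q$ and $\rho(x,x')\leq\frac18\rho(\phi(x),q)$;
\item[(b)] if $C\subset S$ is connected and $\diam\phi(C)\leq\eta$ then $\diam C\leq\frac18\diam\phi(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of maps $t\mapsto Et+b$ of $\R^n$, where $b\in2\Z^n$ and $E$ is diagonal with entries $\pm1$ and determinant $1$. The quotient $P=\R^n/\Gamma$, with the quotient metric $d_P$, consists of two unit cubes glued along their boundaries. Sending each cube radially to a hemisphere identifies $P$ with $S$ by a $K$-bi-Lipschitz map, for some $K$. Let $m$ bound the number of points of a $\Gamma$-orbit in a closed unit ball.

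Fix an integer $N\geq16mK^2$. The map $t\mapsto Nt$ induces an $N$-Lipschitz map $\phi\colon P\to P$ with finite fibers. Given $x,q\in P$, lift $x$ to $t$ and choose a lift $t'$ of $q$ with $|t'-Nt|=d_P(\phi(x),q)$. The projection $x'$ of $t'/N$ satisfies
\begin{equation}\label{eqLift}
\phi(x')=q,\qquad d_P(x,x')\leq d_P(\phi(x),q)/N .
\end{equation}

Now let $C\subset P$ be connected, with $\diam\phi(C)<r\leq1/(2m)$, and take $q\in\phi(C)$. By (\ref{eqLift}), the open balls of radius $r/N$ around the points of $\phi^{-1}(q)$ cover $C$. Two points of $C$ are thus joined by a chain of such balls with distinct centers $x_0,\dots,x_l$. Lift the centers to points $t_i$ with $|t_{i+1}-t_i|<2r/N$. The points $Nt_i$ are distinct and lie in one $\Gamma$-orbit.

If $l\geq m$ then $Nt_0,\dots,Nt_m$ would lie in a unit ball, which is impossible. So $l<m$ and $\diam C\leq2mr/N$. Passing from $d_P$ to $\rho$ multiplies both estimates by at most $K^2$. This proves (a) and (b).
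\end{proof}

Define
\[
f\colon M\to M,\qquad f(x,y)=(y,\phi(y)x^{-1}).
\]
Its inverse is $(x,y)\mapsto(y^{-1}\phi(x),x)$, so $f$ is a bi-Lipschitz homeomorphism. Its orbits are the sequences $(x_k,x_{k+1})$, $k\in\Z$, that solve
\begin{equation}\label{eqOrb}
\phi(x_k)=x_{k+1}x_{k-1}.
\end{equation}
This is a non-commutative version of the relation $Nx_k=x_{k+1}+x_{k-1}$, which defines an Anosov map of the two-torus. The idea of solving such a relation for the middle term comes from the anti-integrable limit of Aubry and Abramovici \cite{AA}. Here the solution is not locally unique, and we only use the lifting property (a).

\subsection{Stable and unstable paths}

The \emph{defect} at $k$ of a sequence in $S$ is $\rho(\phi(x_k),x_{k+1}x_{k-1})$. A \emph{weight} is a sequence $w_k\geq0$ with $w_{k\pm1}\leq2w_k$ for all $k$.

\begin{lem}\label{lemCor}
Let $J\subset\Z$ and let $w$ be a weight. Suppose that $(x_k)$ has defect at most $w_k$ at each $k\in J$. Then there is a sequence $(z_k)$ that solves (\ref{eqOrb}) for $k\in J$, agrees with $(x_k)$ outside $J$, and satisfies $\rho(z_k,x_k)\leq w_k/4$ for all $k$. If $J=\Z$ and $(x_k)$, $(w_k)$ have a common period, then $(z_k)$ can be taken periodic.
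\end{lem}

\begin{proof}
Start from $x^0=x$, and suppose that $x^j$ has defect at most $2^{-j}w_k$ at each $k\in J$. For $k\notin J$ put $x^{j+1}_k=x^j_k$. For $k\in J$ use (a) to choose $x^{j+1}_k$ with
\[
\phi(x^{j+1}_k)=x^j_{k+1}x^j_{k-1},\qquad\rho(x^{j+1}_k,x^j_k)\leq2^{-j}w_k/8 .
\]
By (\ref{eqMult}) the new defect at $k\in J$ is at most $2^{-j}(w_{k+1}+w_{k-1})/8\leq2^{-j-1}w_k$. Each coordinate converges, and it moves by at most $w_k/4$ in total. In the periodic case we make all the choices periodically.
\end{proof}

For a path $\gamma$ in $M$ write $f^k\gamma=(\gamma_k,\gamma_{k+1})$. We say that $\gamma$ is \emph{stable of size} $\ell$ if $\gamma_k$ has length at most $2^{-k}\ell$ for all $k\geq0$. It is \emph{unstable of size} $\ell$ if $\gamma_{1-k}$ has length at most $2^{-k}\ell$ for all $k\geq0$. In these two cases we have, respectively,
\begin{equation}\label{eqContr}
\diam f^k\gamma\leq2^{-k}\ell,\qquad\diam f^{-k}\gamma\leq2^{-k}\ell\qquad(k\geq0).
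\end{equation}
Sizes add under concatenation.

\begin{lem}\label{lemPath}
Let $p=(x_0,x_1)\in M$ and $a\in S$. There is a stable path of size $\rho(x_0,a)$ from $p$ to a point with first coordinate $a$. There is also an unstable path of size $\rho(x_1,a)$ from $p$ to a point with second coordinate $a$.
\end{lem}

\begin{proof}
Take a sequence that solves (\ref{eqOrb}) for $k\geq1$ and move its $0$-th term a distance $\tau$. The defect is now $\tau$ at $k=1$ and zero for $k\geq2$. Apply Lemma \ref{lemCor} with $J=\{k\geq1\}$ and $w_k=2^{1-k}\tau$. We get a new solution for $k\geq1$, with the prescribed $0$-th term, whose $k$-th term has moved by at most $2^{-k}\tau$ for each $k\geq0$.

Divide a minimizing geodesic from $x_0$ to $a$ into $m$ equal parts and repeat this operation $m$ times, starting from the orbit of $p$. Interpolating each term by geodesics, we obtain paths $\gamma^m_k\colon[0,1]\to S$, $k\geq0$, with Lipschitz constant $2^{-k}\rho(x_0,a)$. They solve (\ref{eqOrb}) for $k\geq1$ at the parameters $i/m$.

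By the Arzel\`a--Ascoli theorem, along a subsequence of $m$ they converge for every $k$ to paths $\gamma_k$. These solve (\ref{eqOrb}) for $k\geq1$ at every parameter. Then $(\gamma_0,\gamma_1)$ is the required stable path. The unstable case is the same, with $J=\{k\leq0\}$ and $w_k=2^k\tau$.
\end{proof}

\begin{prop}\label{propProd}
Let $p,q\in M$ and $r=d(p,q)$. There is a point that is joined to $p$ by a stable path of size $2r$ and to $q$ by an unstable path of size $2r$.
\end{prop}

\begin{proof}
Write $p=(p_0,p_1)$ and $q=(q_0,q_1)$. By Lemma \ref{lemPath}, a stable path of size $r$ takes $p$ to a point $(q_0,p_1')$, and $\rho(p_1,p_1')\leq r/2$. An unstable path of size $r$ takes $q$ to a point $(q_0',p_1)$, and $\rho(q_0,q_0')\leq r/2$. The two new points are at distance at most $r/2$.

Repeating this, we obtain stable and unstable paths of sizes $r,r/2,r/4,\dots$ The two infinite concatenations converge to the same point.
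\end{proof}

\subsection{Hyperbolicity}

Consider the cone fields
\[
\mathcal C^u=\{(v,w):|w|\geq|v|\},\qquad\mathcal C^s=\{(v,w):|v|\geq|w|\}
\]
in $TM=TS\times TS$.

\begin{thm}\label{thmSph}
The bi-Lipschitz homeomorphism $f$ of $M=S^3\times S^3$, or of $M=S^7\times S^7$, has the following properties.
\begin{enumerate}
\item It is cw-hyperbolic. Moreover, $C^s_{2r}(p)\cap C^u_{2r}(q)\neq\emptyset$ whenever $d(p,q)\leq r$.
\item For every $\delta>0$, every $\delta$-pseudo-orbit is $2\delta$-shadowed by an orbit.
\item It preserves volume, is topologically mixing and has dense periodic points.
\item Along almost every orbit $f$ and $f^{-1}$ are differentiable, $Df$ preserves $\mathcal C^u$, $Df^{-1}$ preserves $\mathcal C^s$, and each multiplies the norms of the vectors in its cone by at least $7$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The intersection property follows from Proposition \ref{propProd} and (\ref{eqContr}). For cw-expansivity, let $C\subset M$ be a continuum whose iterates all have diameter at most $\eta/2$. Let $C_k$ be the projection of $f^kC$ to the first factor, and put $\Delta=\sup_k\diam C_k\leq\eta/2$. By (\ref{eqOrb}) and (\ref{eqMult}) we have $\diam\phi(C_k)\leq2\Delta\leq\eta$. Lemma \ref{lemPhi}(b) gives $\Delta\leq\Delta/4$. So $\Delta=0$ and $C$ is a point.

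2. Let $(a_k,b_k)$ be a $\delta$-pseudo-orbit. Then $\rho(b_{k-1},a_k)\leq\delta$ and $\rho(\phi(b_k),b_{k+1}a_k)\leq\delta$. So the sequence $(b_k)$ has defects at most $2\delta$. Lemma \ref{lemCor}, with $J=\Z$ and $w_k=2\delta$, gives a solution $(z_k)$ within $\delta/2$ of $(b_k)$. The orbit $(z_{k-1},z_k)$ stays within $2\delta$ of $(a_k,b_k)$.

3. For each $y$ the map $x\mapsto\phi(y)x^{-1}$ is an isometry, so $f$ preserves volume by Fubini's theorem.

Given $p,q\in M$ and $i,j\geq0$, Proposition \ref{propProd} provides a point $z$ joined to $f^ip$ by an unstable path and to $f^{-j}q$ by a stable path, both of size $2\pi$. By (\ref{eqContr}) we have $d(f^{-i}z,p)\leq2^{1-i}\pi$ and $d(f^jz,q)\leq2^{1-j}\pi$. Hence $f$ is topologically mixing.

To approximate $(x_0,x_1)$ by periodic points, repeat periodically the block $x_{-m},\dots,x_m$ of its orbit. The defects are at most $\pi$, and they vanish outside the set $E$ of integers congruent to $\pm m$ modulo $2m+1$. Use Lemma \ref{lemCor} with $w_k=\pi2^{-\mathrm{dist}(k,E)}$. It gives a periodic point within $2^{-m}\pi$ of $(x_0,x_1)$.

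4. Suppose that $\phi$ is differentiable at $y$. Apply Lemma \ref{lemPhi}(a) to points $q$ approaching $\phi(y)$ along a geodesic. In the limit, every unit vector at $\phi(y)$ is the image under $D\phi$ of a vector of norm at most $1/8$. Hence $|D\phi(w)|\geq8|w|$ for all $w$. It follows that
\[
Df(v,w)=(w,Aw+Bv),\qquad|Aw|\geq8|w|,\quad|Bv|=|v| .
\]
If $|w|\geq|v|$ then $|Aw+Bv|\geq7|w|$. This is the assertion for $\mathcal C^u$, and the one for $\mathcal C^s$ is symmetric. By Rademacher's theorem and the invariance of volume, $\phi$ is differentiable at every term of almost every orbit.
\end{proof}

\begin{rmk}
The map $f$ is not expansive. Near a branch point of $\phi$ there are points $x\neq x'$ with $\phi(x)=\phi(x')$ and $\tau=\rho(x,x')$ arbitrarily small. In an orbit with $x_0=x$, replace $x_0$ by $x'$ and apply Lemma \ref{lemCor} with $w_k=2^{1-|k|}\tau$. The new $0$-th term is within $\tau/2$ of $x'$. So we obtain a different orbit that stays within $2\tau$ of the original one.
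\end{rmk}

\section{A non-transitive example}\label{secNT}

We glue infinitely many copies of an Anosov torus along shrinking discs. The gluing is modeled on the wormholes of Laakso's spaces \cite{La}.

\subsection{The space}

Let $g$ be the automorphism of $\T^2$ given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Denote by $I^s_r(x)$ and $I^u_r(x)$ the stable and unstable segments of radius $r$ centered at $x$. Fix a closed round disc $Z$ with $Z\cap g^{-1}Z=\emptyset$ and put $Z_k=g^{-k}Z$. These sets have two properties.
\begin{enumerate}
\item[(Z1)] For each $r>0$ there is $m$ such that, for all $x$, the segment $I^s_r(x)$ meets $Z_k$ if $k\leq-m$, and $I^u_r(x)$ meets $Z_k$ if $k\geq m$.
\item[(Z2)] For each $r>0$ and $k\in\Z$, if $z$ is close enough to $Z_k$ then $I^s_r(z)$ or $I^u_r(z)$ meets $Z_k$.
\end{enumerate}
The first holds because all sufficiently long stable or unstable segments meet $Z$. For the second, the two directions cannot both be tangent to the smooth curve $\partial Z_k$. So for $z\in Z_k$ one of the two segments meets the interior of $Z_k$, and this condition is open in $z$.

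Let $\bar\Z=\Z\cup\{-\infty,+\infty\}$ with its compact order topology. In $\T^2\times\bar\Z$ identify
\[
(x,k)\sim(x,k+1)\qquad\text{for }k\in\Z,\ x\in Z_k .
\]
Since $Z_k\cap Z_{k+1}=\emptyset$, this defines an equivalence relation whose classes have at most two points. The relation is closed, because identified pairs approach the diagonal as $|k|\to\infty$. Thus the quotient $X$ is compact and metrizable. Fix a metric on $X$ and let $\varpi$ be the quotient map. The formula
\[
f(\varpi(x,k))=\varpi(gx,k-1)
\]
defines a homeomorphism of $X$. Each \emph{sheet} $T_k=\varpi(\T^2\times\{k\})$ is a torus. Two distinct sheets meet if and only if their indices are consecutive integers.

\subsection{The dynamics}

\begin{thm}\label{thmNT}
The space $X$ is a two-dimensional Peano continuum. The homeomorphism $f$ is $2$-expansive and cw-hyperbolic, and it has the shadowing property. Its non-wandering set is the union of an attractor $T_{-\infty}$ and a repeller $T_{+\infty}$, on each of which $f$ is conjugate to $g$. In particular, $f$ is not transitive.
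\end{thm}

\begin{proof}
\emph{The non-wandering set.} For $k\in\Z$ the set $T_{k-1}\cup T_k\cup T_{k+1}$ is a neighborhood of $T_k$. It is disjoint from its images under $f^n$ for $n\geq4$, and $T_k$ contains no periodic point. So the points of $T_k$ are wandering. They converge to $T_{-\infty}$ in the future and to $T_{+\infty}$ in the past. On these two sheets $f$ acts as $g$.

\emph{Two-expansivity.} The projection $X\to\T^2$ is continuous and semiconjugates $f$ to the expansive map $g$. So, for small $c$, all the points of a set $F=W^s_c(p)\cap W^u_c(p)$ have the same projection $x$.

Take $c$ so small that $T_0$ is at distance more than $2c$ from the compact set $\bigcup_{|k|\geq2}T_k$, where $k=\pm\infty$ is included. Assume also that $T_{-\infty}$ and $T_{+\infty}$ are more than $2c$ apart. Suppose that $\varpi(x,j)$ and $\varpi(x,l)$ belong to $F$. If one of the indices, say $j$, is finite, then applying $f^j$ shows that $|l-j|\leq1$. If both are infinite they are equal. Hence $F$ has at most two points. In particular $f$ is cw-expansive.

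\emph{Product structure.} Fix $\epsilon>0$. By the uniform continuity of $\varpi$ there are a small $r>0$ and an integer $m>0$ with the following property: $\diam\varpi(E\times J)<\epsilon/2$ whenever $\diam E\leq4r$ and $J$ is a singleton or is contained in $[-\infty,-m]$ or in $[m,+\infty]$. Increase $m$ so that (Z1) holds. Consider the set $\varpi(I^s_{2r}(x)\times J)$ in the following cases:
\begin{enumerate}
\item[(i)] $J$ is a singleton;
\item[(ii)] $J=\{k,k+1\}$ and $I^s_{2r}(x)$ meets $Z_k$;
\item[(iii)] $J=[-\infty,-m]$.
\end{enumerate}
In each case it is a continuum whose forward iterates have diameter less than $\epsilon$. In case (ii) every iterate is a union of two intersecting arcs of diameter less than $\epsilon/2$. In case (iii) the segments in consecutive sheets intersect by (Z1), their union is dense in the set, and $f$ decreases the indices.

Symmetrically, $\varpi(I^u_{2r}(y)\times J)$ is a continuum whose backward iterates have diameter less than $\epsilon$ in three cases: if $J$ is a singleton, if $J=\{k,k+1\}$ and $I^u_{2r}(y)$ meets $Z_k$, and if $J=[m,+\infty]$.

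Take a point $p_0=\varpi(x_0,k_0)$. If $k_0$ is finite, let $J$ be the set of indices of the one or two representatives of $p_0$. If $k_0=-\infty$ or $k_0=+\infty$, let $J$ be $[-\infty,-m]$ or $[m,+\infty]$, respectively. For a small disc $B$ centered at $x_0$, the set $V=\varpi(B\times J)$ is a neighborhood of $p_0$.

Let $p=\varpi(x,j)$ and $q=\varpi(y,l)$, with $x,y\in B$ and $j,l\in J$. If $B$ is small then $I^s_r(x)$ and $I^u_r(y)$ meet at a point $z$ close to $x_0$. We claim that at least one of the sets
\[
\varpi(I^s_{2r}(x)\times J),\qquad\varpi(I^u_{2r}(y)\times J)
\]
is in the lists above. This is clear unless $J=\{k,k+1\}$. In that case $x_0\in Z_k$, and the claim follows from (Z2) applied to $z$, once $B$ is small enough.

If the first set is listed, then $\varpi(z,l)\in C^s_\epsilon(p)\cap C^u_\epsilon(q)$. If the second one is, then $\varpi(z,j)$ belongs to this intersection. A Lebesgue number of the cover of $X$ by the interiors of the sets $V$ gives the cw-local product structure. So $f$ is cw-hyperbolic, and it has the shadowing property by \cite{ACCV}.

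\emph{Topology of $X$.} The sheets of finite index form a connected dense set, so $X$ is connected. By the product structure, nearby points are joined by small continua, so $X$ is locally connected. It is a countable union of tori, and hence has dimension two by the sum theorem for closed sets.
\end{proof}

\begin{rmk}
The map $f$ is not expansive. If $x\notin Z$ is close to $Z$, then $\varpi(x,0)$ and $\varpi(x,1)$ are distinct points whose orbits remain close at all times. It is remarked in \cite[\S3]{ACCV} that a non-expansive cw-hyperbolic homeomorphism cannot be countably expansive. Theorem \ref{thmNT} shows that this statement needs a recurrence hypothesis.
\end{rmk}

\end{document}
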